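\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pl}{\mathsf{pl}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\Ctop}{C_{\mathrm{top}}}

\title{Palindromic $k$-Factorization in Linear Time with a Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a given string of length $n$ be cut into exactly $k$ nonempty palindromes? Rubinchik and Shur showed that a word RAM can answer this question online in $O(n)$ time, for any $k$ and over a general alphabet. We give a short, self-contained proof of their theorem. Our algorithm keeps the suffix-palindromes on a stack, together with packed running minima, and rebuilds the top of the stack when a palindrome fails to extend. A failure of a palindrome with minimal period $p$ costs $O(1+\log p)$ pushes, and only $O(n/p)$ failures have minimal period at least $p$. An explicit factorization is then found by one backward scan.
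\end{abstract}

\noindent\textbf{Keywords:} palindrome, palindromic factorization, palindromic length, online algorithm.

\section{Introduction}

Cutting a string into pieces of a prescribed kind is a basic task of stringology, and palindromes are among the earliest kinds studied. A \emph{palindrome} is a string that coincides with its reversal. A \emph{(palindromic) $k$-factorization} of $s$ is a decomposition $s=w_1\cdots w_k$ into nonempty palindromes. Linear-time tests for a factorization into palindromes of even length, and into palindromes of length at least two, go back to \cite{KMP77} and \cite{GS78}; the second paper also handles $k$-factorizations with $k\le4$. For arbitrary $k$, Kosolobov, Rubinchik, and Shur \cite{KRS15} gave an online $O(kn)$-time algorithm. The least possible $k$, called the \emph{palindromic length}, was computed first in $O(n\log n)$ time \cite{FGKK14,ISIBT14} and then in $O(n)$ time \cite{BKRS17}. Small-space algorithms for these problems appear in \cite{BES25}. Rubinchik and Shur solved the $k$-factorization problem in $O(n\log n)$ time \cite{RS18} and later obtained the optimal bound.

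\begin{theorem}[\cite{RS20}]\label{t:main}
Whether a string of length $n$ over a general alphabet has a palindromic $k$-factorization can be decided online in $O(n)$ time, where the constant does not depend on~$k$.
\end{theorem}

The proof in \cite{RS20}, the only one we know, follows the scheme of \cite{KRS15,BKRS17}. It predicts the next $\Theta(\log n)$ letters from the longest suffix-palindrome, computes how long each series of palindromes will live, and updates packed arrays in advance. This requires a description of how a series evolves, a three-stage storage scheme for its minima, deferred updates, and separate procedures for small and big periods.

Here we prove Theorem~\ref{t:main} without these tools. We treat every suffix-palindrome as if it were going to survive, and keep the running minima of their contributions on a stack. When a palindrome dies, we discard the top part of the stack and build it again. A short counting argument (Lemma~\ref{l:sparse}) pays for the rebuilding.

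Several ingredients come from earlier work. The reduction to even and odd palindromic length is from \cite{RS18}. The palindromic iterator is from \cite{KRS15} and is based on Manacher's algorithm \cite{Man75}. The periodicity facts of Lemma~\ref{l:gaps}, and the idea of saving the value of a series near its left end, can be found in \cite{FGKK14,KRS15}. Phases and tabulated operations on packed differences are from \cite{BKRS17}, and smoothing is from \cite{RS20}. We prove all that we use, except for the Fine--Wilf theorem.

Section~\ref{s:quad} describes a quadratic algorithm and the facts needed to accelerate it. Section~\ref{s:lin} proves Theorem~\ref{t:main}, and Section~\ref{s:fact} recovers the factors.

\paragraph{Preliminaries.}
The input is $s=s[1..n]$. We write $s(h,i]$ for $s[h{+}1..i]$, which is empty if $h=i$. A \emph{suffix-palindrome} is a suffix that is a palindrome. A \emph{period} of $w$ is an integer $p\in[1..|w|]$ such that $w[j]=w[j{+}p]$ whenever both letters exist. Logarithms are binary.

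The model is the unit-cost word RAM with $\Theta(\log n)$-bit words, and letters are only tested for equality. \emph{Iteration} $i$ reads $s[i]$ and gives the answer for $s[1..i]$. We assume that $n$ is known. Otherwise one uses an upper bound for $n$, doubling it and restarting whenever it is exceeded; this changes the total time by a constant factor.

The Fine--Wilf theorem \cite{FW65} implies that a string of length at least $p+q$ with periods $p$ and $q$ has the period $\gcd(p,q)$. We use it in the following form.

\begin{lemma}\label{l:fw}
Let $w$ have minimal period $p$. If a substring of $w$ has a period $q$ and length at least $p+q$, then $p$ divides $q$. In particular, all substrings of $w$ of length at least $2p$ have minimal period $p$.
\end{lemma}
\begin{proof}
The substring has the period $d=\gcd(p,q)$. It contains $p$ consecutive letters of $w$, and $d$ divides $p$. So $d$ is a period of $w$, and $d=p$.
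\end{proof}

For $j\in\{0,1\}$, let $\pl^j(w)$ be the least $k\equiv j\pmod 2$ such that $w$ has a $k$-factorization, or $\infty$ if there is none.

\begin{lemma}[cf.\ \cite{RS18}]\label{l:parity}
A string $w$ has a $k$-factorization iff $\pl^{k\bmod2}(w)\le k\le|w|$.
\end{lemma}
\begin{proof}
Necessity is clear. A factorization with at most $|w|-2$ factors has a factor of length at least $3$, whose end letters can be split off, or two factors of length $2$, which can be split into letters. Either step adds exactly two factors.
\end{proof}

We handle both parities at once. A \emph{pair} is $\alpha=(\alpha^0,\alpha^1)$, where $\alpha^0$ is an even integer and $\alpha^1$ is an odd integer. Minima and inequalities of pairs are componentwise. Put $\alpha\oplus1=(\alpha^1+1,\alpha^0+1)$, and let $\alpha\oplus t$ be the result of $t\ge0$ such steps. This operation is monotone, distributes over minima, and satisfies $\alpha\le\alpha\oplus2$. Define
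\begin{equation}\label{e:dp}
\PL[0]=(0,\,2n+1),\qquad
\PL[i]=\min\{\PL[h]\oplus1 : 0\le h<i,\ s(h,i]\text{ is a palindrome}\}.
\end{equation}
Then $\PL[i]$ is the minimum of $\PL[0]\oplus k$ over all $k$ for which $s[1..i]$ has a $k$-factorization. So $\PL[i]^j$ equals $\pl^j(s[1..i])$ if the latter is finite, and exceeds $n$ otherwise. By Lemma~\ref{l:parity}, it suffices to compute $\PL$ online in linear time. Since a letter is a palindrome,
\begin{equation}\label{e:step}
\PL[i]\le\PL[i{-}1]\oplus1.
\end{equation}

\section{A Quadratic Algorithm}\label{s:quad}

\paragraph{Palindromic iterator.}
The \emph{axis} of a palindrome $s(h,i]$ is the number $h+i$. It does not change when the palindrome grows by a letter at both ends. Let $A_i$ be the increasing list of the axes of all suffix-palindromes of $s[1..i]$, including the empty one. An axis $x\in A_i$ stands for the palindrome $s(x{-}i,i]$ and has \emph{length} $\len_i(x)=2i-x$.

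We have $A_0=\{0\}$, and $A_i$ is obtained from $A_{i-1}$ by deleting some axes and appending $2i-1$ and $2i$. The deleted axes \emph{die} at iteration $i$ and never return; the others \emph{survive}. The axis of a palindrome $s(h,i{-}1]$ survives iff $h\ge1$ and $s[h]=s[i]$. We store the current list as a doubly linked list, with nodes addressed by axes.

\begin{lemma}[cf.\ \cite{KRS15}]\label{l:iter}
At each iteration, the dying axes can be listed before the list is changed. Listing them and updating the list takes $O(n)$ time over all iterations.
\end{lemma}
\begin{proof}
Before iteration $i$, let a bucket $B[h]$ hold the axes of all palindromes $s(h,c]$ with $h\le c\le i-2$ such that $h=0$ or $s[h]\ne s[c{+}1]$. To maintain the buckets, we add each axis to one of them when it is deleted.

Test the axes of $A_{i-1}$ in increasing order until one survives. If none does, we are done. Otherwise let $y$ be the first survivor and $s(h,i{-}1]$ its palindrome. Reflection in $y$ matches its proper palindromic prefixes $s(h,c]$ with its proper palindromic suffixes $s(y{-}c,i{-}1]$, sending an axis $x$ to $2y-x$. Since $s(h{-}1,i]$ is a palindrome, $s[h]=s[i]$ and $s[c{+}1]=s[y{-}c]$. Hence the dying axes after $y$ are exactly the numbers $2y-x$ with $x\in B[h]$. The time spent is constant per iteration and per dying axis, and there are $2n+1$ axes.
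\end{proof}

Scanning $A_i$ at each iteration evaluates \eqref{e:dp} in $O(n^2)$ total time. To do better, we look at the spacing of the axes.

\paragraph{Gaps between palindromes.}
For $x\in A_i$ with $x<2i$, let $\gap_i(x)$ be the distance from $x$ to its successor in $A_i$. Put $\gap_i(2i)=1$. Since new axes are added only at the end of the list, the gap of an axis never decreases with time.

\begin{lemma}\label{l:gaps}
Let $x\in A_i$ have a nonempty palindrome $w$, and let $p=\gap_i(x)$.
\begin{enumerate}
\item[(a)] The minimal period of $w$ is $p$. Gaps do not increase along $A_i$.
\item[(b)] Every $y\in A_i$ with $y\ge x$ and $\len_i(y)\ge2p$ has gap $p$ and is of the form $x+tp$.
\item[(c)] The numbers $x+tp$ with $1\le t\le|w|/p$ belong to $A_i$. At iteration $i+1$ they all survive or all die.
\item[(d)] If $|w|\ge5p$, then $\gap_{i-1}(x)=p$.
\item[(e)] If $s[1..i]$ has a suffix of length $|w|+p$ with period $p$, then $x-p\in A_i$.
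\end{enumerate}
\end{lemma}
\begin{proof}
The prefix and the suffix of $w$ of length $|w|-q$ are reversals of each other. So $q\in[1..|w|]$ is a period of $w$ iff this suffix is a palindrome, that is, iff $x+q\in A_i$. This gives the first claims of (a) and (c). A nonempty suffix of $w$ has minimal period at most $p$, which completes (a). The palindromes in (c) are preceded by the equal letters $w[p],w[2p],\dots$, which completes (c).

Statements (b) and (d) follow from (a) and Lemma~\ref{l:fw}, applied to the suffixes of $w$ of length at least $2p$ and to $w$ without its end letters. In (e), the suffix equals both $uw$ and $wv$, where $u$ and $v$ are the prefix and the suffix of $w$ of length $p$. The reversal of $uw$ is $wv$, so the suffix is a palindrome.
\end{proof}

Let $g_i$ be the largest value of $\gap_{i-1}(x)$ among the axes $x$ dying at iteration $i$, or $1$ if no axis dies.

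\begin{lemma}\label{l:sparse}
$\sum_{i=1}^n\lfloor\log g_i\rfloor\le3n$.
\end{lemma}
\begin{proof}
Let $2\le g\le n$. We claim that two axes $x<y$ that die with gaps at least $g$ satisfy $y-x\ge g$. Let $i$ be the first iteration at which one of them dies. If it is $y$, then $x,y\in A_{i-1}$ and $y-x\ge\gap_{i-1}(x)\ge\gap_{i-1}(y)\ge g$. If it is $x$, then $x$ has a successor in $A_{i-1}$ at distance at least $g$. The axis $y$ is either in $A_{i-1}$ or not yet appended, so again $y-x\ge g$.

Thus at most $2n/g+1\le3n/g$ iterations have $g_i\ge g$. Now sum over $g=2,4,8,\dots$
\end{proof}

\section{Linear-Time Algorithm}\label{s:lin}

\paragraph{Packing and smoothing.}
Let $b=\max\{1,\lfloor(\log n)/8\rfloor\}$. A \emph{chunk} is a sequence $P$ of at most $2b$ pairs in which consecutive elements satisfy
\[
P[t{+}1]\le P[t]\oplus1\qquad\text{and}\qquad P[t]\le P[t{+}1]\oplus1.
\]
A segment of a chunk is a chunk, and so is the elementwise minimum of two chunks of equal length. The \emph{ramp} of a pair $\alpha$ is the chunk $\alpha,\alpha\oplus1,\dots,\alpha\oplus(2b{-}1)$. All numbers in our chunks will be $O(n)$.

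\begin{lemma}\label{l:chunk}
A chunk can be stored in $O(1)$ words so that, after $O(n)$ preprocessing, the following take $O(1)$ time: creating a ramp, reading an element, extracting a segment, prepending an element (if the result is a chunk), and taking the minimum of two chunks of equal length.
\end{lemma}
\begin{proof}
Split $P$ into two \emph{walks}, $P[0]^0,P[1]^1,P[2]^0,\dots$ and $P[0]^1,P[1]^0,P[2]^1,\dots$. Consecutive terms of a walk have different parity and differ by at most $1$, so all steps are $\pm1$. Store a walk as its length, its first term, and one bit per step. The first four operations need only shifts, masks, and a table of the numbers of ones in $2b$-bit strings.

For the minimum, combine the two walks starting with even terms, and likewise the other two. If the first terms of two walks differ by at least $4b$, the lower walk is the answer. Otherwise the steps of the answer depend only on this difference and the two step sequences, and we look them up in a table. It has $O(b\,2^{4b})=O(\sqrt n\log n)$ entries, each computed in $O(b)$ time.
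\end{proof}

As a palindrome grows, its left end reads the array $\PL$ backwards. Segments of $\PL$ need not be chunks, since \eqref{e:step} bounds the steps in one direction only. So for each $a\in[0..n]$ we store a smoothed backward reading from position $a$:
\[
R_a[t]=\min\{\PL[c]\oplus(c-a+t) : \max\{0,a-t\}\le c\le a\},\qquad 0\le t<2b.
\]

\begin{lemma}\label{l:R}
(a) Each $R_a$ is a chunk. For $a\ge1$, it is computable from $R_{a-1}$ and $\PL[a]$ in $O(1)$ time.

(b) Let $x\in A_i$, $x-i\le a<x/2$, and $a-x+i<2b$. Then
\[
\PL[i]\ \le\ R_a[a-x+i]\oplus1\ \le\ \PL[x-i]\oplus1.
\]
\end{lemma}
\begin{proof}
(a) $R_0$ is the ramp of $\PL[0]$. For $a\ge1$, separate the term $c=a$ and use \eqref{e:step} at $t=0$. This shows that $R_a$ is the minimum of the ramp of $\PL[a]$ and the sequence
\[
\PL[a{-}1]\oplus1,\ R_{a-1}[0],\ \dots,\ R_{a-1}[2b{-}2].
\]
This sequence is a chunk by induction, because $R_{a-1}[0]=\PL[a{-}1]$.

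(b) Put $h=x-i$. Then $R_a[a-h]$ is the minimum of $\PL[c]\oplus(c-h)$ over $c\in[h..a]$. The term $c=h$ gives the right inequality. For every $c\in[h..a]$, the string $s(c,i]$ consists of the nonempty palindrome $s(c,x{-}c]$ followed by $c-h$ letters. Hence $\PL[i]\le\PL[c]\oplus(c-h+1)$ by \eqref{e:dp} and \eqref{e:step}, which gives the left inequality.
\end{proof}

So one chunk $R_a$ can represent an axis in \eqref{e:dp} for many iterations, provided that the axis survives them.

\paragraph{Groups of palindromes.}
Let $x\in A_i$, $x<2i$, $p=\gap_i(x)$, and $h=x-i$. Call $x$ \emph{long} if $\len_i(x)\ge5p$. Put $\beta_r=\min\{b,2^r\}$, and define numbers $a$ and $m$ as follows.
\begin{itemize}
\item If $x$ is not long, then $a=h$ and $m=1$.
\item If $x$ is long, then $a$ is $h$ rounded up to a multiple of $\beta_{\lfloor\log p\rfloor}$, and $m=\lfloor(i-a)/p\rfloor-1$.
\end{itemize}
With a table of logarithms, these take $O(1)$ time to compute. The \emph{group} of $x$ at iteration $i$ consists of the axes $x+tp$ with $0\le t<m$. The \emph{anchor} of $x+tp$ is $a+tp$, and the group is represented by the chunk
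\begin{equation}\label{e:Q}
Q=\min\{R_a,\,R_{a+p},\,\dots,\,R_{a+(m-1)p}\}.
\end{equation}
The rounding makes many groups share the same $a$, so that their minima can be reused.

\begin{example}
For the string $\mathtt{abababababa}$ we have $A_{11}=\{11,13,15,17,19,21,22\}$. The axis $11$ is long, with $p=2$, $a=0$, and $m=4$. Its group is $\{11,13,15,17\}$. The axes $19$ and $21$ form groups of one element.
\end{example}

\begin{lemma}\label{l:group}
(a) The group of $x$ consists of consecutive axes of $A_i$ with gap $p$, and the last of them is not long.

(b) The next axis, $x+mp$, has length less than $\frac45\len_i(x)$. If $x$ is long, this length is less than $3p$.

(c) The anchor $a'$ of a member $z$ of the group satisfies $0\le a'-z+i<b$ and $a'<z/2$.
\end{lemma}
\begin{proof}
If $x$ is not long, all claims are immediate. Let $x$ be long. Then $0\le a-h<\min\{b,p\}$, so $i-a>4p$ and $m\ge3$. Since $2p\le i-a-(m-1)p<3p$, the last member has length at least $2p$ and less than $4p$. With Lemma~\ref{l:gaps}(b,c), this gives (a) and (b). Finally, $a'-z+i=a-h<p\le\len_i(z)/2=i-z/2$, which gives (c).
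\end{proof}

\paragraph{The algorithm.}
We divide the iterations into \emph{phases} of $b$ consecutive iterations, and let $e$ be the last iteration of the current phase. We keep a stack of groups, with the longest palindromes at the bottom. A group is stored as the triple $(x,p,m)$; its members and anchors stay fixed until it is popped. It also carries a chunk $C$, indexed by iterations up to $e$, which holds the minimum over this group and all groups below it. We write $\Ctop$ for the chunk of the top group.

Initially the stack is empty, and $A_0$, $\PL[0]$, and $R_0$ are known. The evaluation of $Q$ in line~\ref{ln:Q} is described in Lemma~\ref{l:memo}.

\begin{algorithm}[ht]
\caption{Linear-time algorithm, iteration $i$}\label{a:main}
\begin{algorithmic}[1]
\State read $s[i]$; list the dying axes and compute $g_i$
\If{$b$ divides $i-1$} empty the stack; $e\gets i+b-1$ \Comment{new phase}
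\EndIf
\While{the stack is nonempty and the top group has $\gap_{i-1}\le g_i$} pop \label{ln:pop}
\EndWhile
\State turn $A_{i-1}$ into $A_i$; $x\gets$ the first axis of $A_i$ that is not on the stack \label{ln:first}
\While{$x<2i$}
  \State compute $p,a,m$ and the chunk $Q$ for the group of $x$ \label{ln:Q}
  \State $C[i..e]\gets Q[a{-}x{+}i\,..\,a{-}x{+}e]$ \label{ln:cut}
  \If{the stack is nonempty} $C\gets\min\{C,\Ctop[i..e]\}$
  \EndIf
  \State push the group with the chunk $C$; $x\gets x+mp$
\EndWhile
\State $\PL[i]\gets\Ctop[i]\oplus1$; compute $R_i$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:correct}
After iteration $i$, the stack lists the axes of $A_i\setminus\{2i\}$ in increasing order, the members of each group have equal gaps, and $\PL[i]$ is computed correctly.
\end{lemma}
\begin{proof}
We use induction on $i$. By the hypothesis and Lemma~\ref{l:gaps}(a), line~\ref{ln:pop} removes from the stack exactly the axes $x$ with $\gap_{i-1}(x)\le g_i$. No dying axis remains, so the stack holds an initial part of $A_i$. By Lemma~\ref{l:group}(a), the second loop pushes the rest, except for $2i$.

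Consider a group on the stack with at least two members. All of them had gap $p$ when it was pushed, and the first still has gap $p$, since the second is alive. Gaps neither decrease with time nor increase along the list, so all members still have gap $p$.

By Lemma~\ref{l:group}(c), all anchors are less than $i$, so the chunks in \eqref{e:Q} are already known, and the indices in line~\ref{ln:cut} lie in $[0..2b{-}2]$. Every group on the stack was pushed in the current phase. Hence $\Ctop[i]$ is the minimum of $R_{a'}[a'-z+i]$ over all $z\in A_i\setminus\{2i\}$, where $a'$ is the anchor of $z$. Lemma~\ref{l:R}(b) applies to each term and gives
\[
\PL[i]\ \le\ \Ctop[i]\oplus1\ \le\ \min_z\,(\PL[z-i]\oplus1)\ =\ \PL[i].\qedhere
\]
\end{proof}

\paragraph{Analysis of the algorithm.}
The axis $x$ in line~\ref{ln:first} is the successor of the last axis on the stack, or the first element of $A_i$ if the stack is empty. So, apart from the iterator and the evaluation of $Q$, the algorithm spends $O(1)$ time per iteration, push, and pop. Two bounds remain to be proved.

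\begin{lemma}\label{l:push}
Algorithm~\ref{a:main} pushes $O(n)$ groups.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:group}(b), one iteration pushes $O(1+\log\ell)$ groups whose first axes have length at most $\ell$. Thus the first iterations of all phases together make $O((n/b+1)\log n)=O(n)$ pushes.

Consider any other iteration $i$, and put $g=g_i$. We claim that the third group it pushes, if any, begins with an axis of length less than $5g$. Let the second group begin with $z$. We may assume that $\len_i(z)\ge5g$. Then $\len_{i-1}(z)\ge3g$, and $z$ was popped at this iteration. Let $y$ be the smallest popped axis. Then $y<z$, and $\gap_{i-1}(y)=g$, because $y$ has the largest gap among the popped axes and either $g=1$ or $g$ is one of these gaps. By Lemma~\ref{l:gaps}(b), $\gap_{i-1}(z)=g$ and $z=y+tg$ with $t\ge1$. Since $z$ survived, so did $z+g$, by Lemma~\ref{l:gaps}(c). Hence $\gap_i(z)=g$, the axis $z$ is long, and the claim follows from Lemma~\ref{l:group}(b).

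So iteration $i$ makes $O(1+\log g_i)$ pushes, and Lemma~\ref{l:sparse} bounds their total by $O(n)$.
\end{proof}

\begin{lemma}\label{l:memo}
All chunks $Q$ in line~\ref{ln:Q} can be computed in $O(n)$ total time.
\end{lemma}
\begin{proof}
If $x$ is not long, then $Q=R_a$. For long axes, we keep a \emph{cell} $(r,a)$ for each integer $r\in[0..\log n]$ and each multiple $a\in[0..n]$ of $\beta_r$. A cell holds a counter $c$, initially $0$, and the minimum of the first $c$ terms of \eqref{e:Q}. To obtain $Q$, we go to the cell $(\lfloor\log p\rfloor,a)$ and add the missing terms one by one until $c=m$. For fixed $a$ and $p$, the number $m$ does not decrease with time. So the method is correct if each cell is always used with the same $p$. We check this and count the added terms.

For a long axis $x$ in line~\ref{ln:Q}, extend its palindrome $s(h,i]$ within $s$, in both directions, as far as the period $p$ continues. Call the resulting occurrence $s(\ell,\ell']$ a \emph{run} of \emph{rank} $r=\lfloor\log p\rfloor$. It has minimal period $p$ and length at least $5\cdot2^r$. Runs are used only in the analysis.

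\smallskip\noindent
\textbf{Claim 1.} Two runs of rank $r$ that share at least $4\cdot2^r$ positions coincide.

Their minimal periods $p,q$ satisfy $p+q<4\cdot2^r$, so they divide each other by Lemma~\ref{l:fw}. Then the union of the runs has period $p=q$, and the claim follows from their maximality.

\smallskip
The run of $x$ contains $s(a,i]$, and $i-a>4p\ge4\cdot2^r$. So by Claim~1 the cell $(r,a)$ determines the run, and hence $p$, as required. Claim~1 also shows that the runs of rank $r$ become disjoint if we delete the first $4\cdot2^r$ positions from each. Each keeps at least a fifth of its length, so their total length is at most $5n$.

\smallskip\noindent
\textbf{Claim 2.} If the axis $x$ in line~\ref{ln:Q} is long, then $x-p\notin A_i$.

Suppose that $y=x-p\in A_i$. By Lemma~\ref{l:gaps}(a), $y$ has gap at least $p$, so it is the predecessor of $x$. Thus $y$ has gap $p$, is long, and is the last axis on the stack. By Lemma~\ref{l:group}(a), its group was not pushed at this iteration. So line~\ref{ln:pop} kept $y$ and popped $x$. This is impossible, since $\gap_{i-1}(y)=\gap_{i-1}(x)=p$ by Lemma~\ref{l:gaps}(d).

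\smallskip
Claim~2 and Lemma~\ref{l:gaps}(e) give $h<\ell+p$, and so $\ell\le a<\ell+2p$. Since $\beta_r\le p$, the run uses at most $3p/\beta_r$ cells. The counter of each is at most $(\ell'-\ell)/p$, so the run accounts for at most $3(\ell'-\ell)/\beta_r$ added terms. Therefore, for rank $r$, both the number of cells and the number of added terms are $O(n/\beta_r)$. Finally,
\[
\sum_{0\le r\le\log n}\frac n{\beta_r}\ \le\ \sum_{0\le r\le\log n}\Bigl(\frac n{2^r}+\frac nb\Bigr)\ =\ O(n).
\]
Each added term takes $O(1)$ time by Lemma~\ref{l:chunk}, and the remaining work is $O(1)$ per push.
\end{proof}

By Lemmas~\ref{l:iter}, \ref{l:correct}, \ref{l:push}, and~\ref{l:memo}, Algorithm~\ref{a:main} computes $\PL$ online in $O(n)$ time. After iteration $i$ we answer ``yes'' iff $\PL[i]^{k\bmod2}\le k\le i$. This is correct by Lemma~\ref{l:parity}, and $k$ is used nowhere else. This proves Theorem~\ref{t:main}. The smaller component of $\PL[i]$ is the palindromic length of $s[1..i]$, so the result of \cite{BKRS17} follows as well.

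\section{Computing a $k$-Factorization}\label{s:fact}

The factors themselves can be recovered offline, as in \cite{RS20}. During Algorithm~\ref{a:main}, record the iteration at which each axis dies. Then $s(h,i]$ is a palindrome iff the axis $h+i$ did not die in the first $i$ iterations, which is a constant-time test.

Suppose that $s$ has a $k$-factorization. Start with $i=n$ and $k'=\PL[n]^{k\bmod2}$. While $i>0$, try $h=i-1,i-2,\dots$ until $s(h,i]$ is a palindrome and $k'-1$ is a component of $\PL[h]$; such an $h$ exists by \eqref{e:dp}. Output $s(h,i]$, and continue with $i=h$ and with $k'$ decreased by one. At $i=0$ we have $k'=0$, because $k'\le n$ is a component of $\PL[0]$. Each position is tried once, so in $O(n)$ time we obtain a factorization with $\pl^{k\bmod2}(s)$ factors.

Now pass over the factors, splitting off the end letters of those of length at least $3$ for as long as there are fewer than $k$ factors. Each step adds two factors, so their number never exceeds $k$. If it is still less than $k$, all factors have length at most $2$. Since $k\le n$, splitting some of them into letters gives exactly $k$ factors. This proves the second result of \cite{RS20}.

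\begin{theorem}
For a string of length $n$ over a general alphabet and an integer $k$, a palindromic $k$-factorization can be constructed in $O(n)$ time on the word RAM whenever one exists.
\end{theorem}

\end{document}
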